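# Unbounded families of electrorheological fluid flows.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary plane flows of electrorheological fluids with inertia forces, allowing nonzero fluxes through the components of the boundary. For constant viscosity, Korobkov, Pileckas and Russo solved this problem of Leray by proving that the solutions are bounded a priori. We show that their estimate is false when the viscosity depends on the electric field. We construct an analytic bounded domain and smooth data for which the problem has a whole straight line of smooth solutions. In the corresponding nonstationary problem, time-independent data produce a flow with unbounded kinetic energy. For mixed boundary conditions we give explicit lines of solutions even for a Newtonian fluid.

## 1. Introduction.

Electrorheological fluids are suspensions whose resistance to flow rises sharply in an electric field. The field in a valve or a damper is not uniform, so the viscosity changes from point to point. We show that this circumstance alone can destroy the basic estimate in the theory of stationary viscous flows.

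Models with a variable growth exponent are studied in [15]. Hoppe and Litvinov [10] introduced a model whose viscosity depends on the rate of strain, on the strength of the field, and on the angle between the field and the velocity. When inertia is retained, their existence theorems carry two restrictions.

- If the velocity is given on the whole boundary, the flux through each component must vanish [10, (10.4), Theorem 10.1].
- If surface forces are given on part of the boundary, the data must be small [10, (11.11), Theorem 11.1].

Both restrictions serve to bound the approximate solutions.

The first restriction goes back to Leray [14], and its removal for the Navier–Stokes equations is known as Leray's problem. Takeshita [17] showed that the Leray–Hopf inequality fails for nonzero fluxes. Amick [1] gave an inviscid flow that obstructs Leray's argument by contradiction. Neither example produces unbounded viscous solutions. In fact Korobkov, Pileckas and Russo [12] proved that in a smooth plane domain the solutions are bounded for arbitrary fluxes, and deduced solvability. Zhang [18] has recently treated Lipschitz domains and less regular data. The proof in [12] uses an equation for the total head pressure that relies on the viscosity being constant.

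Our main result, Theorem 6.1, shows that no other proof can give this bound for electrorheological fluids. For one smooth set of data, the fields $w+\lambda v$ are solutions for all $\lambda\in\mathbb R$, with $v\ne0$. We know of no earlier unbounded set of solutions of the stationary Dirichlet problem for a uniformly viscous fluid in a bounded plane domain. The result refutes the a priori estimate, but not solvability. Whether some data admit no stationary flow remains open, and we do not treat three dimensions.

The mechanism is as follows. Suppose a flux $Q$ is withdrawn through a hole at the centre of a vortex. The inflow can sustain the vortex only if the surrounding viscosity is below $Q/4\pi$. On the other hand, spinning up the fluid that enters through the outer wall requires a viscosity above $Q/4\pi$. If the streamlines are not circles, a variable viscosity acts as a gear and reconciles these two requirements.

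The conditions we impose on closed streamlines are of Prandtl–Batchelor type [2]. The field $v$ must be an inviscid flow vanishing on the boundary. Such flows are often forced to be circular [8, 16], and noncircular ones were found in [5, 6]. We construct ours from three point vortices, in the spirit of the desingularization in [4]. A loss of derivatives at the free boundary is avoided by a device related to those of [6, 7].

In Section 2 we state the problem and a criterion for a line of solutions. Section 3 contains auxiliary results on vortex rings. The inviscid flow is constructed in Section 4 and the viscosity in Section 5. Section 6 gives the main theorems, and Section 7 deals with the mixed problem.

## 2. Constitutive equation and the problem.

### 2.1. The equations.

In [10] the stress tensor is $-pI+2\varphi\,\varepsilon(u)$, where $\varepsilon(u)$ is the symmetric part of $\nabla u$. We use the simplest viscosity functions admitted there:

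**(A)** $\varphi=\varphi(|E|)$ is smooth and nondecreasing, and $0<a_1\le\varphi\le a_2$.

They satisfy condition (C1) of [10]. Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary $S$. "Smooth" always means $C^\infty$ up to the boundary. With unit density and $\eta=\varphi(|E|)$, the problem is
$$u\cdot\nabla u-\operatorname{div}(2\eta\,\varepsilon(u))+\nabla p=K,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\tag{2.1}$$
$$u|_S=\hat u.\tag{2.2}$$
The electric field satisfies
$$E=-\nabla\Theta,\qquad \operatorname{div}(\epsilon E)=0,\tag{2.3}$$
where $\epsilon>0$ is the permittivity.

**Lemma 2.1.** *Every smooth $\eta>0$ on $\overline\Omega$ has the form $\varphi(|E|)$, where $\varphi$ satisfies (A) and $E,\epsilon$ are smooth and satisfy (2.3).*

*Proof.* Extend $\eta$ to a smooth function with compact support. For small $\beta>0$, solve $|\nabla\Theta|=1+\beta\eta$ with $\Theta=x_1$ to the left of this support. In a bounded vertical strip containing $\overline\Omega$, the characteristics are $C^1$-close to horizontal lines. Hence $\Theta$ is smooth there. Integrating $\nabla\Theta\cdot\nabla\log\epsilon=-\Delta\Theta$ along the characteristics gives $\epsilon$. Finally, choose $\varphi$ satisfying (A) with $\varphi(1+\beta y)=y$ for $y\in[\min_{\overline\Omega}\eta,\max_{\overline\Omega}\eta]$. ■

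### 2.2. A criterion for a line of solutions.

We write $a^\perp=(-a_2,a_1)$. For a stream function $\psi$ we set $v=\nabla^\perp\psi$, $\omega=\Delta\psi$, and
$$G_\eta=\operatorname{div}(2\eta\,\varepsilon(v))=\eta\nabla^\perp\omega+2\varepsilon(v)\nabla\eta.\tag{2.4}$$
For a closed curve $C$ with exterior normal $n$ and tangent $\tau=n^\perp$, we put
$$P_\eta(C)=\int_CG_\eta\cdot\tau\,dl.$$

**Lemma 2.2.** *Let $\psi$, $\eta>0$ and $w_0$ be smooth, with $\nabla\psi=0$ on $S$ and $\operatorname{div}w_0=\operatorname{curl}w_0=0$. Suppose that $\omega\nabla\psi$ is a gradient and that*
$$\nabla\omega=V\nabla\psi,\qquad H:=G_\eta-\omega w_0^\perp=\nabla q-g\nabla\psi\tag{2.5}$$
*with smooth functions $V,q,g$. Then there are smooth $w,K,\hat u,p_1,p_2$ such that*
$$u=w+\lambda v,\qquad p=\lambda p_1+\lambda^2p_2$$
*solve (2.1), (2.2) for every $\lambda\in\mathbb R$.*

*Proof.* We first find a smooth real $\chi$ with $\Delta\chi-V\chi=g$. With the boundary condition $\partial_n\chi=i\chi$, this problem is Fredholm of index zero. For a solution of the homogeneous problem, the imaginary part of Green's identity gives $\chi|_S=0$. Its Cauchy data therefore vanish, and $\chi=0$ by unique continuation. So the problem is solvable, and we take the real part of its solution.

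Put $w=w_0+\nabla^\perp\chi$. The identity $u\cdot\nabla u=\nabla|u|^2/2+(\operatorname{curl}u)u^\perp$, together with $v^\perp=-\nabla\psi$, shows that $v\cdot\nabla v=-\nabla p_2$ for a smooth $p_2$. It also gives
$$\begin{aligned}
v\cdot\nabla w+w\cdot\nabla v-G_\eta&=\nabla(v\cdot w)-H-\omega\nabla\chi-\Delta\chi\,\nabla\psi\\
&=\nabla(v\cdot w-\omega\chi-q)=:-\nabla p_1 .
\end{aligned}$$
Set $K=w\cdot\nabla w-\operatorname{div}(2\eta\,\varepsilon(w))$ and $\hat u=w|_S$. Since $v|_S=0$, the assertion follows. ■

## 3. Auxiliary results.

### 3.1. Circular rings.

Let $\zeta=re^{i\theta}$ and $r=e^s$. A circular flow is given by a stream function $\Psi(s)$. We put $\Gamma=\Psi'$, so that $\omega=e^{-2s}\Gamma'$ and
$$(\Gamma'-2\Gamma)'=e^{2s}\omega'.\tag{3.1}$$
We fix an *inner* profile, defined for $s\ge s_w$, and an *outer* profile, defined for $s\le s_w$. Each has its own wall $s_w$. They are smooth and satisfy the following conditions.

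**(R1)** $\Gamma(s_w)=0$, $\Gamma>0$ elsewhere, and $\omega$ is a nonzero constant near $s_w$. Moreover $\Gamma=1$ for $r\ge1/4$ in the inner case, and for $r\le4$ in the outer case.

**(R2)** In the outer case $\Gamma'-2\Gamma<0$. In the inner case $\omega\ge0$, and $\Gamma'-2\Gamma$ has exactly one zero $s_1$, at which $\omega'(s_1)<0$ and $\Gamma(s_1)<1/5$.

Such profiles exist. In the outer case, let $\omega$ be nonincreasing, zero for $r\le4$, and a small negative constant for $r\ge5$. Take $s_w$ to be the first zero of $\Gamma$, and apply (3.1).

In the inner case, let $\omega$ be a positive constant for $r\le r_1$, have negative derivative for $r_1<r<1/4$, and vanish for $r\ge1/4$. Choose it so that the disc $r\le r_1$ contains less than a tenth of the total vorticity. Put the wall at $r_w<r_1$ and normalize $\Gamma$. By (3.1), the function $\Gamma'-2\Gamma$ has one zero, and the corresponding radius tends to $r_1$ as $r_w\to0$. So (R2) holds for small $r_w$.

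For each profile we have $\omega=\Lambda(\Psi)$ with a smooth function $\Lambda$ on $\mathbb R$. We take $\Lambda$ constant near and beyond the wall value, and zero on the irrotational side.

### 3.2. Perturbed rings.

Upper signs refer to the inner profile and lower signs to the outer one. Let $\mathcal H_\pm$ be the space of bounded holomorphic functions on $|\zeta|^{\pm1}<2$ of the form $h=\sum_{m\ge2}h_m\zeta^{\pm m}$, $h_m\in\mathbb R$, with the supremum norm.

**Lemma 3.1.** *For every small $h\in\mathcal H_\pm$ there is a ring $R$, bounded by the unit circle and an analytic curve (the wall), and a smooth $\psi$ on $\overline R$ with the following properties.*

1. *$\Delta\psi=\Lambda(\psi)$ in $R$, and $\nabla\psi=0$ on the wall.*

2. *For $1/2\le|\zeta|^{\pm1}\le1$,*
$$\psi=\mathrm{const}+\operatorname{Re}\big[(1+B)\log\zeta+\ell\zeta^{\pm1}+h(\zeta)+k(\zeta)\big].\tag{3.2}$$
*Here $B,\ell\in\mathbb R$, and $k=\sum_{m\ge1}k_m\zeta^{\mp m}$ has real coefficients and is holomorphic and bounded for $|\zeta|^{\pm1}\ge1/2$. The quantities $B,\ell,k$ depend continuously on $h$ and are $O(\|h\|)$. If $h$ is even, then $\ell=0$ and $k$ is even.*

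3. *For $\sigma$ between $s_w$ and $\mp1/2$, the streamlines $C_\sigma=\{\psi=\Psi(\sigma)\}$ are graphs $s=Z(\sigma,\theta)$. The function $Z$ is smooth, and $Z\to\sigma$ in $C^5$ as $h\to0$.*

*Proof.* Let $I$ be the interval with ends $s_w$ and $0$. We work on $I\times S^1$ with functions even in $\theta$. Let $\Pi$ be the projection onto the modes $\cos m\theta$, $m\ge2$, and let $|D|\cos m\theta=m\cos m\theta$. Define
$$X=\{f\in H^8(I\times S^1):\ f=0,\ (1-\Pi)f_s=0\ \text{ at }s=s_w\}.$$
Fix a cutoff $\rho(s)$ equal to one near $s_w$ and supported where $\omega$ equals its wall value. For small $f\in X$ put
$$\xi=-\rho f/\Gamma,\qquad \Xi(s,\theta)=(s+\xi,\theta),\qquad \psi\circ\Xi=\Psi+(1-\rho)f .$$
The zero of $\Gamma$ at $s_w$ is simple, so Hardy's inequality gives $\xi\in H^7\subset C^5$. Thus $\Xi$ is a diffeomorphism onto its image, and $\nabla\psi=0$ on the image of $\{s=s_w\}$.

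Consider
$$N(f)=\big(\psi_{ss}+\psi_{\theta\theta}-e^{2s}\Lambda(\psi)\big)\circ\Xi .$$
The second derivatives of $\xi$ enter $N$ linearly, always multiplied by $\partial_s(\psi\circ\Xi)$. Near $s_w$ this factor equals $\Gamma$. Since $\Gamma\xi\in H^8$ and $\xi\in H^7$, we have $\Gamma\nabla^2\xi\in H^6$. Hence $N$ is a smooth map into $H^6$, and $N(0)=0$. The first variation of $\psi$ at a fixed point is $(1-\rho)f-\Gamma\xi=f$. Therefore
$$N'(0)f=f_{ss}+f_{\theta\theta}-V_0f,\qquad V_0=e^{2s}\Lambda'(\Psi).$$

We claim that
$$f\mapsto\big(N'(0)f,\ \Pi(|D|\pm\partial_s)f|_{s=0}\big)$$
is an isomorphism from $X$ onto $H^6\times\Pi H^{13/2}(S^1)$. For the modes $m=0,1$ this is an initial value problem at $s_w$ for an ordinary differential equation. For $m\ge2$ we use the function $f_1=\Gamma e^{-s}$, which comes from translating the circular flow. It is positive away from $s_w$, and
$$f_1''=(V_0+1)f_1,\qquad f_1'(0)=-f_1(0).$$
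For $y$ vanishing at $s_w$, integration by parts gives
$$\int_I\big(y'^2+(V_0+1)y^2\big)\,ds=\int_If_1^2\,\big((y/f_1)'\big)^2ds\mp y(0)^2 .$$
Consequently the quadratic form of the $m$-th mode satisfies
$$\int_I\big(y'^2+(V_0+m^2)y^2\big)\,ds+m\,y(0)^2\ge(m^2-1)\int_Iy^2\,ds .$$
As $V_0$ is bounded, these forms are uniformly coercive. The Lax–Milgram lemma gives solvability. Higher $\theta$-derivatives commute with the problem, and the $s$-derivatives are recovered from the equation. This proves the claim.

By the implicit function theorem, the equations
$$N(f)=0,\qquad \Pi(|D|\pm\partial_s)f|_{s=0}=2|D|\operatorname{Re}h$$
have a unique small solution, which depends smoothly on $h$. The function $\psi$ is harmonic for $1/3\le|\zeta|^{\pm1}\le1$. By the boundary condition its Fourier expansion has the form (3.2). If $h$ is even, uniqueness shows that $f$ is $\pi$-periodic. This proves assertions 1 and 2, apart from smoothness at the wall.

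We use the following result of Kinderlehrer and Nirenberg [11]. If a function is $C^2$ up to a $C^1$ curve, has zero Cauchy data there, and has a nonzero constant Laplacian, then the curve is analytic. Thus the wall is analytic and $\psi$ is smooth.

Near the wall, $\psi-\Psi(s_w)$ is the squared distance to the wall times a nonvanishing smooth factor. Hence $\sigma=\Psi^{-1}(\psi)$ is smooth. There $Z=\sigma+\xi$. Away from the wall, assertion 3 follows from $\Gamma>0$. ■

### 3.3. The viscosity in a ring.

**Lemma 3.2.** *Let $h$ be sufficiently small and let $\bar\eta>0$. Consider the conditions*
$$P_\eta(C_\sigma)+Q\,\omega(\sigma)=0\ \text{ for all }\sigma,\qquad \operatorname{curl}G_\eta=0\ \text{ on the wall}.\tag{3.3}$$
*They are satisfied by a smooth $\eta>0$ on $\overline R$, equal to $\bar\eta$ in the irrotational zone adjoining the unit circle,*

- *for some $Q\in(0,5\pi\bar\eta)$ in the inner case;*
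- *for every $Q\in[0,\tfrac72\pi\bar\eta]$ in the outer case.*

*Proof.* 1) Let $\eta=m(\sigma)$. By (2.4), the first condition in (3.3) becomes
$$am'+bm=-Q\omega,\tag{3.4}$$
where
$$a=2\int_{C_\sigma}|\nabla\sigma|\,\tau\cdot\varepsilon(v)n\,dl,\qquad b=\omega'(\sigma)\int_{C_\sigma}|\nabla\sigma|\,dl .$$
As $h\to0$, these coefficients converge in $C^2$ to $2\pi e^{-2\sigma}(\Gamma'-2\Gamma)$ and $2\pi\omega'$. By (3.1), the limit equation is
$$2\pi(2\Gamma-\Gamma')m=Q\Gamma+\mathrm{const}.\tag{3.5}$$
In the irrotational zone $b=\omega=0$, so $m$ is constant there.

In the outer case $a\ne0$, and we solve (3.4) with $m(1/2)=\bar\eta$. The constant in (3.5) is then $4\pi\bar\eta-Q\ge\pi\bar\eta/2$. Hence $m>0$ for small $h$, uniformly in the stated range of $Q/\bar\eta$.

In the inner case $a$ has one zero $\sigma_1$, which is simple and close to $s_1$. Write
$$a=-(\sigma-\sigma_1)A,\qquad \frac ba=\frac{\kappa}{\sigma-\sigma_1}+M'(\sigma).$$
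Here $A>0$ and $M$ are smooth, and $\kappa\to1$ as $h\to0$ by (3.1). The function
$$m(\sigma)=Qe^{-M(\sigma)}\int_0^1t^{\kappa-1}\,\frac{e^M\omega}{A}\big(\sigma_1+t(\sigma-\sigma_1)\big)\,dt$$
is a smooth solution of (3.4). It is positive for $Q>0$, since $\omega\ge0$ and $\omega(\sigma_1)>0$. As $h\to0$ it converges uniformly to the smooth solution of (3.5), whose constant is $-Q\Gamma(s_1)$. Its value in the irrotational zone therefore tends to
$$\frac{Q(1-\Gamma(s_1))}{4\pi}>\frac Q{5\pi}.$$
We choose $Q$ so that this value equals $\bar\eta$.

2) We now correct $m$ near the wall, where $\omega$ is constant. On the wall we have $2\varepsilon(v)n=\omega\tau$, and $|\nabla\sigma|^2=\omega/\Gamma'(s_w)$ is constant. So for any smooth $y$ with $\nabla y=0$ on the wall, (2.4) gives
$$\operatorname{curl}G_y=\omega|\nabla\sigma|^2\,\partial_\sigma^2y\quad\text{on the wall}.\tag{3.6}$$
Let $\rho_0$ be a cutoff equal to one near zero, and put
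$$\eta_1=\rho_0\big((\sigma-s_w)/\beta\big)(\sigma-s_w)^2d(\theta).$$
By (3.6) we can choose a smooth $d$ such that $\operatorname{curl}G_{m+\eta_1}=0$ on the wall. Define $\eta_2(\sigma)$ by $a\eta_2'=-P_{\eta_1}(C_\sigma)$, with $\eta_2=0$ outside the collar supporting $\eta_1$. Both corrections tend uniformly to zero as $\beta\to0$. For small $\beta$, the function $\eta=m+\eta_1+\eta_2$ is therefore positive, and it satisfies the first condition in (3.3).

Since $\eta_2'(s_w)=0$, formula (3.6) shows that $\operatorname{curl}G_\eta$ is constant on the wall. By Stokes' theorem,
$$\int_{C_\sigma}\frac{\operatorname{curl}G_\eta}{|\nabla\sigma|}\,dl=\frac d{d\sigma}P_\eta(C_\sigma)=-Q\omega'=0$$
near the wall. So this constant is zero. ■

Conditions (3.3) are unchanged by translations, rotations and dilations, and by multiplying $\psi$ by a nonzero constant.

## 4. An inviscid flow vanishing on the boundary.

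We identify $\mathbb R^2$ with $\mathbb C$ and start from the classical equilibrium of three collinear point vortices,
$$\psi^0(z)=\log|z^2-1|-\tfrac12\log|z| .$$

**Theorem 4.1.** *For every small $\delta>0$ there are a bounded domain $\Omega$, whose boundary consists of four analytic curves, and a smooth $\psi$ on $\overline\Omega$ with the following properties.*

1. *In each disc $|z-j|\le\delta$, $j=0,\pm1$, the flow is an inner ring of Lemma 3.1. In $|z|\ge1/\delta$ it is an outer ring. This holds up to a similarity, an additive constant and a nonzero factor, and in each case $\|h\|\le\delta^{3/2}$.*
2. *In the remaining part $\Omega_0$ of $\Omega$, the function $\psi$ is harmonic. It is even in $x_1$ and in $x_2$.*
3. *As $\delta\to0$, $\psi\to\psi^0$ with all derivatives on compact subsets of $\mathbb C\setminus\{0,\pm1\}$.*

*Proof.* Take $h_1,h_0\in\mathcal H_+$ and $h_\infty\in\mathcal H_-$ of norm at most $\delta^{3/2}$, with $h_0$ and $h_\infty$ even. Let $B_j,\ell_j,k_j$ be given by Lemma 3.1, and put $W_j(\zeta)=(1+B_j)\log\zeta+k_j(\zeta)$ for $j=0,1$. For $\gamma\in\mathbb R$ define
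$$W(z)=W_1\Big(\frac{z-1}\delta\Big)+W_1\Big(\frac{-z-1}\delta\Big)-\gamma W_0\Big(\frac z\delta\Big)+\gamma_\infty k_\infty(\delta z),$$
$$\gamma_\infty=\frac{2(1+B_1)-\gamma(1+B_0)}{1+B_\infty}.$$
The function $\operatorname{Re}W$ is single-valued and even in both variables. On compact subsets of $\mathbb C\setminus\{0,\pm1\}$, the terms containing $k_j$ are $O(\delta^{5/2})$ for bounded $\gamma$.

The remainder $Y(z)=W(z)-W_1((z-1)/\delta)$ is holomorphic for $|z-1|<1/2$, and
$$Y'(1)=\big(\tfrac12+O(\delta^{3/2})\big)-\gamma\big(1+O(\delta^{3/2})\big).$$
Both brackets are real and independent of $\gamma$. We determine $\gamma$ from the equation $\delta Y'(1)=\ell_1$. Since $\ell_1=O(\delta^{3/2})$, we get $\gamma=\frac12+O(\delta^{1/2})$ and $\gamma_\infty\to3/2$.

Up to additive constants, the following identities define $h_1^*,h_0^*,h_\infty^*$:
$$\begin{aligned}
W(1+\delta\zeta)&=W_1(\zeta)+\ell_1\zeta+h_1^*(\zeta),\\
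W(\delta\zeta)&=-\gamma\big[W_0(\zeta)+h_0^*(\zeta)\big],\\
W(\zeta/\delta)&=\gamma_\infty\big[(1+B_\infty)\log\zeta+k_\infty(\zeta)+h_\infty^*(\zeta)\big].
\end{aligned}$$
Here $h_1^*,h_0^*\in\mathcal H_+$ and $h_\infty^*\in\mathcal H_-$, and the last two are even. By Taylor's formula, $h_1^*$ and $h_0^*$ are $O(\delta^2)$ for $|\zeta|<3$. For $|\zeta|>1/3$, the function $h_\infty^*$ consists of a bounded multiple of $\log(1-\delta^2\zeta^{-2})$ and of terms $O(\delta^{7/2})$. So it is also $O(\delta^2)$.

For small $\delta$, the continuous map $(h_j)\mapsto(h_j^*)$ thus sends our closed convex set into itself. By Montel's theorem its image is relatively compact. Schauder's theorem gives a fixed point.

At the fixed point, $\operatorname{Re}W$ agrees on each overlap with the appropriate multiple of (3.2), up to a constant. The ring at $-1$ is obtained by the rotation $z\mapsto-z$. We continue $\operatorname{Re}W$ by these four rings and subtract a constant. This gives $\psi$ and $\Omega$. ■

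In each ring $\omega$ is a smooth function of $\psi$ that vanishes near $\Omega_0$. Hence $\omega\nabla\psi$ is a gradient in $\Omega$, and $\nabla\omega=V\nabla\psi$ with $V$ smooth. Also $\nabla\psi=0$ on $S$.

## 5. Construction of the viscosity.

### 5.1. The irrotational region.

The next lemma is the only place where the noncircular shape of the streamlines is exploited.

**Lemma 5.1.** *For small $\delta$ there is a smooth $\tilde\eta\ge0$ on $\overline\Omega$ with the following properties.*

1. *It equals $1$ on the ring around $z=1$, equals $0$ on the other inner rings, and equals a constant $\eta_\infty>3/2$ on the outer ring.*
2. *In $\Omega_0$ we have $G_{\tilde\eta}=\nabla q-g\nabla\psi$ with $q,g\in C_0^\infty(\Omega_0)$.*

*Proof.* 1) Consider a region foliated by streamlines $\psi=c$ on which $v\ne0$. We assume that they are closed, or are arcs whose ends lie outside the support of $\eta$. Put $n=\nabla\psi/|v|$, $\tau=v/|v|$, and
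$$T_\eta(c)=2\int_{\psi=c}\eta\,|v|\,\tau\cdot\varepsilon(v)n\,dl,\qquad D_\eta(c)=2\int_{\psi=c}\eta\,\frac{|\varepsilon(v)|^2}{|v|}\,dl .$$
Multiply $G_\eta$ by $y(\psi)v$, with $y$ an arbitrary test function, and integrate by parts. The coarea formula gives
$$\int_{\psi=c}G_\eta\cdot\tau\,dl=T_\eta'(c)-D_\eta(c).\tag{5.1}$$

We record two special cases in $\Omega_0$. If $\eta\equiv1$ and the streamlines are closed, then $G_\eta=0$. Writing $T_1,D_1$ for this case, we obtain
$$D_1/T_1=(\log|T_1|)'\quad\text{where }T_1\ne0.\tag{5.2}$$

Next, at a point of an axis of symmetry we have $\tau\cdot\varepsilon(v)n=\partial_n|v|$ and $|\varepsilon(v)|^2=2(\partial_n|v|)^2$. Let $\alpha(c)$ be the speed along a segment of the axis on which $\alpha'<0$. Let $\eta\ge0$ be a smooth bump in the transverse coordinate, concentrating on this segment. Then $T_\eta<0$ for narrow bumps, and uniformly in $c$,
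$$D_\eta/T_\eta\to 2\partial_n|v|/|v|^2=(\log\alpha^2)'.\tag{5.3}$$

2) For $\psi^0$, the speeds on the half-axes $\{x>1\}$ and $\{iy:y\ge1.9\}$ are
$$\frac{3x^2+1}{2x(x^2-1)},\qquad \frac{3y^2-1}{2y(y^2+1)} .$$
Both have negative derivative, and $\psi^0$ increases along both half-axes. Denote these speeds, as functions of the level $c$, by $\alpha_2(c)$ and $\alpha_3(c)$.

For $|z|>1$ we have $\partial_r\psi^0>0$, and on a circle $|z|=r$ the maximum of $\psi^0$ is attained at $ir$. So every level $c>\psi^0(1.9i)$ contains a closed star-shaped streamline crossing both half-axes.

Put $c_2=\psi^0(2i)=\log(5/\sqrt2)$. Then $\alpha_3(c_2)=0.55$. Since $\psi^0(2.6)>c_2$, the speed $\alpha_2(c_2)$ exceeds the speed at $x=2.6$, which is greater than $0.7$. Therefore
$$\alpha_2(c_2)^2/\alpha_3(c_2)^2>8/5 .$$

For a point vortex, $T_1=-4\pi|v|^2$. By rescaling, $T_1/\alpha_2^2\to-4\pi$ on the closed streamlines shrinking to $z=1$. Likewise $T_1/\alpha_3^2\to-4\pi$ on those tending to infinity. We fix such streamlines, at levels $c_1\ll c_2\ll c_3$, so that $T_1(c_1)<0$, $T_1(c_3)<0$ and
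$$\frac{T_1(c_1)}{\alpha_2(c_1)^2}\cdot\frac{\alpha_2(c_2)^2}{\alpha_3(c_2)^2}\cdot\frac{\alpha_3(c_3)^2}{T_1(c_3)}>\frac32 .\tag{5.4}$$
By Theorem 4.1, for small $\delta$ all these properties hold for $\psi$ on the compact region concerned. We fix such a $\delta$.

3) Introduce four nonnegative weights:

- $\beta_1=1$ near the closed streamline of level $c_1$ around $z=1$;
- $\beta_2$ is a narrow bump along the real half-axis;
- $\beta_3$ is a narrow bump along the imaginary half-axis;
- $\beta_4=1$ near the outer streamline of level $c_3$.

Let $\rho_1,\dots,\rho_4$ be a smooth partition of unity on $\mathbb R$. We take these functions equal to the indicators of $(-\infty,c_1)$, $(c_1,c_2)$, $(c_2,c_3)$, $(c_3,\infty)$, except within a small distance $d$ of the points $c_i$. Define $T<0$ by
$$T'=T\sum_{i=1}^4\rho_i\frac{D_{\beta_i}}{T_{\beta_i}},\qquad T(c_1-2d)=T_1(c_1-2d),$$
and put
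$$\tilde\eta=\sum_{i=1}^4\rho_i(\psi)\frac{T(\psi)}{T_{\beta_i}(\psi)}\,\beta_i .$$
Each term is extended by zero away from its band or strip, except as follows. By (5.2), $\tilde\eta=1$ just inside the streamline of level $c_1-d$. Similarly $\tilde\eta$ equals a constant $\eta_\infty$ just outside the streamline of level $c_3+d$. We continue it by these constants inward and outward.

Let $d$ and the widths of the bumps tend to zero. By (5.2) and (5.3), $\eta_\infty$ tends to the left-hand side of (5.4). So we can arrange $\eta_\infty>3/2$, which proves assertion 1.

4) By construction $T_{\tilde\eta}=T$ and $D_{\tilde\eta}=T'$. Thus the integrals (5.1) vanish.

In $\Omega_0$ the field $G_{\tilde\eta}$ vanishes wherever $\tilde\eta$ is locally constant. With a partition of unity in $\psi$, we split it into three pieces. Two are supported in bands of closed streamlines. The third is supported in a thin strip along the real half-axis, which the streamlines cross transversally. The supports contain no stagnation points.

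Each piece has zero integral along every closed streamline of its band, or along every arc crossing its strip. Integrating the piece along the streamlines, from a fixed transversal or from one side of the strip, therefore gives a smooth compactly supported function $q$. The piece differs from $\nabla q$ by a smooth multiple of $\nabla\psi$. Summing the three results proves assertion 2. ■

### 5.2. The whole domain.

**Theorem 5.1.** *For small $\delta$ there are a smooth $\eta>0$ on $\overline\Omega$ and numbers $Q_j>0$ such that (2.5) holds with*
$$w_0(x)=-\sum_{j=-1}^{1}\frac{Q_j}{2\pi}\,\frac{x-(j,0)}{|x-(j,0)|^2}.$$

*Proof.* Put $\eta=\frac1{50}+\tilde\eta$ in $\Omega_0$. Apply Lemma 3.2 to the three inner rings, with $\bar\eta=\frac{51}{50},\frac1{50},\frac1{50}$. This continues $\eta$ into them and gives the numbers $Q_j$. Their sum satisfies
$$Q=\sum_jQ_j<5\pi\cdot\frac{53}{50}<\frac72\pi\Big(\frac32+\frac1{50}\Big)<\frac72\pi\Big(\eta_\infty+\frac1{50}\Big).$$
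Hence Lemma 3.2 applies to the outer ring with this $Q$ and with $\bar\eta=\eta_\infty+\frac1{50}$. Now $\eta$ is smooth and positive on $\overline\Omega$.

In $\Omega_0$ we have $H=G_{\tilde\eta}$, and Lemma 5.1 gives the required representation.

Consider a ring. The integral of $w_0^\perp\cdot\tau=w_0\cdot n$ over $C_\sigma$ equals $-Q_j$ for an inner ring and $-Q$ for the outer ring. By (3.3), $H$ therefore has zero circulation on every $C_\sigma$. Near the wall $\omega$ is constant and $\operatorname{div}w_0=0$, so $\operatorname{curl}H=\operatorname{curl}G_\eta$, which vanishes on the wall. Also $H=0$ in the irrotational zone.

Write $H$ as the form $H_\sigma\,d\sigma+H_\theta\,d\theta$ and put
$$q=\int_0^\theta H_\theta(\sigma,\theta')\,d\theta'+\int_{\mp1/2}^\sigma H_\sigma(\sigma',0)\,d\sigma' .$$
This function is smooth, periodic in $\theta$, and zero in the irrotational zone. Moreover,
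$$H-dq=\Big(\int_0^\theta(\partial_\theta H_\sigma-\partial_\sigma H_\theta)\,d\theta'\Big)d\sigma .$$
The coefficient vanishes on the wall. Up to a nonzero constant factor $d\psi=\Gamma(\sigma)\,d\sigma$, and the only zero of $\Gamma$ is a simple one at the wall. So $H-dq=-g\,d\psi$ with $g$ smooth. Extending the functions $q,g$ of each region by zero and adding them gives (2.5). ■

## 6. Stationary problem with inertia forces. Nonhomogeneous problem.

**Theorem 6.1.** *There exist*

- *a bounded domain $\Omega\subset\mathbb R^2$ whose boundary consists of four analytic curves,*
- *a viscosity function satisfying (A) and a smooth electric field satisfying (2.3),*
- *smooth data $K$ and $\hat u$,*
- *smooth vector fields $w$ and $v\not\equiv0$,*

*such that $u=w+\lambda v$ is a classical solution of (2.1), (2.2), with a smooth pressure, for every $\lambda\in\mathbb R$. In particular, the set of solutions is unbounded in $L_2(\Omega)^2$.*

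*Proof.* Take $\Omega$ and $\psi$ from Theorem 4.1, and $\eta$ and $w_0$ from Theorem 5.1. They satisfy the assumptions of Lemma 2.2, which gives the solutions. By Lemma 2.1, $\eta$ has the form $\varphi(|E|)$. ■

The same construction gives a result on the nonstationary problem.

**Theorem 6.2.** *Let $\Omega,\eta,K,\hat u,w,v$ be as in Theorem 6.1, and let $a\neq0$ be arbitrarily small. The problem*
$$\partial_tu+u\cdot\nabla u-\operatorname{div}(2\eta\,\varepsilon(u))+\nabla p=K+av,\qquad\operatorname{div}u=0,\qquad u|_S=\hat u,$$
*has smooth time-independent data and the smooth solution $u=w+atv$. The kinetic energy of this solution grows like $t^2$. Hence the problem has no bounded absorbing set in $L_2(\Omega)^2$.*

*Proof.* We have $\partial_tu=av$. At each time, $u$ is the stationary solution of Theorem 6.1 with $\lambda=at$. ■

**Remark 6.1.** A yield stress does not restore the estimate. Add to the viscosity the term $b\,(\lambda_0+|\varepsilon(u)|^2)^{-1/2}$ of [10], with $b$ bounded and $\lambda_0>0$. The additional stress is bounded by $2\sup b$. Thus the fields $w+\lambda v$ solve the new problem with the same $\hat u$ and with forces that remain bounded in $W^{-1}_\infty(\Omega)^2$.

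## 7. Stationary problem with inertia forces. Mixed problem.

Now let the velocity be given on a part $S_1$ of the boundary. On the remaining part $S_2$ we prescribe either the surface forces, as in [10], or the do-nothing condition of [9]:
$$2\nu\,\varepsilon(u)n-pn=F,\tag{7.1}$$
$$\nu\,\partial_nu-pn=0.\tag{7.2}$$
Nonuniqueness under such conditions is discussed in [3, 13]. Here the a priori estimate fails already for a constant viscosity $\eta=\nu>0$. We write $(x,y)$ for the coordinates.

**Theorem 7.1.** *In each of the following cases there are smooth data for which (2.1) has a straight line of smooth solutions.*

1. *$\Omega$ is a parallelogram, a tangential velocity is given on two opposite sides, and (7.1) holds on the other two.*
2. *$\Omega$ is a rectangle, $u=0$ on two opposite sides, and (7.2) holds on the other two.*

*Proof.* In both cases $u=w+\lambda v$ with $v=(U(y),0)$, so that $v\cdot\nabla v=0$.

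1) Let $U''=-U^2$, $U(0)=1$, $U'(0)=0$, and let $h$ be the first positive zero of $U$. Take $\Omega=\{|y|<h,\ 0<x+y<1\}$, and let $S_1$ consist of the sides $y=\pm h$. Put
$$w=\nu\big(-(x+y)U-\tfrac12(x+y)^2U',\ (x+y)U\big),\qquad p=\lambda\nu U' .$$
Then $\operatorname{div}w=0$, and
$$v\cdot\nabla w+w\cdot\nabla v=\nu U^2(-1,1)=\nu\Delta v-\nabla(\nu U').$$
So the left-hand side of (2.1) does not depend on $\lambda$. On $S_1$ we have $v=0$ and $w\cdot n=0$. On $S_2$ the normal is $\pm(1,1)/\sqrt2$, whence $2\nu\varepsilon(v)n=\nu U'n$. Thus the left-hand side of (7.1) does not depend on $\lambda$ either.

2) Take $\Omega=(0,1)^2$, and let $S_1$ consist of the sides $y=0$ and $y=1$. Consider the convex set of smooth functions $U$ that are positive on $(0,1)$, equal to $y$ on $[0,\frac14]$, and equal to $1-y$ on $[\frac34,1]$. On this set,
$$J(U):=\int_0^1\frac{U''}{U^2}\,dy=-32+8\int_{1/4}^{3/4}\big((U^{-1/2})'\big)^2dy .$$
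We have $J(U)<0$ for concave $U$, and $J(U)>0$ when $U(1/2)$ is small. Hence $J(U)=0$ for some $U$. For this $U$, the function
$$g(y)=-\nu U(y)\int_0^y\frac{U''}{U^2}\,dy'$$
is smooth and vanishes near $y=0$ and $y=1$. It satisfies $gU'-Ug'=\nu U''$.

Put $w=(-xg',g)$ and $p=-\nu g'$. Then $\operatorname{div}w=0$ and $v\cdot\nabla w+w\cdot\nabla v=\nu\Delta v$. So the left-hand side of (2.1) does not depend on $\lambda$. Finally, $u=0$ on $S_1$, and $\nu\partial_xu=(p,0)$ gives (7.2). ■
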